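\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\De}{\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The correlation length of critical prewetting]{The correlation length of critical prewetting for the discrete Gaussian free field on $\Z^d$, $d\geq 2$}
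\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the discrete Gaussian free field on $\Z^d$, $d\geq2$, lying above a hard wall and pressed against it by a uniform field $\lambda>0$. This is the standard effective model of critical prewetting. We prove that for every $\lambda>0$ it has a spectral gap and exponentially decaying covariances, and we find how the correlation length diverges as $\lambda\downarrow0$. For $d\geq3$ this length is asymptotic to $\lambda^{-1/2}(2g^{-1}\log(1/\lambda))^{-1/4}$, where $g$ is the variance of the free field, and on this scale the fluctuations converge to the massive free field. For $d=2$ it is of order $\lambda^{-1/2}$, with no logarithmic correction. The main difficulty is that the mass is generated only by rare contacts with a one-sided wall. We compute the mean height from its harmonicity defect, and then show that differences of heights control the lifetime of the associated random walk, even under large deviations of the noise.
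\end{abstract}

\maketitle

\section{Introduction}

This article is about the \emph{correlation length} of a random interface that a weak external field presses against a hard wall. Left to itself, an interface above a wall moves away from it to make room for its downward fluctuations. This entropic repulsion was studied for the harmonic crystal in~\cite{BEF,LM}, and the resulting height was found in~\cite{BDZ} for $d\geq3$ and in~\cite{BDG} for $d=2$. The local picture of the repelled field is due to~\cite{DG}, and Chiarini and Pasqui~\cite{CP} extended it to random conductances (see~\cite{FFM,FLW,LS} for other recent work on hard walls). When the phase trapped between the wall and the interface is unstable, each unit of its volume costs a free energy $\lambda>0$, and the layer has finite thickness. The divergence of this layer as $\lambda\downarrow0$ is called critical prewetting.

For one-dimensional interfaces the phenomenon is well understood. The height is of order $\lambda^{-1/3}$, covariances decay exponentially on the scale $\lambda^{-2/3}$~\cite{HV}, and the scaling limit is the Ferrari--Spohn diffusion, both for random walks~\cite{ISV} and for the planar Ising model~\cite{IOSV}. For $d\geq2$, the physics literature predicts that the correlation length diverges with exponent $1/2$, see~\cite{Lip}. Velenik~\cite{V04} determined the height up to multiplicative constants, but exponential decay of covariances remained confined to $d=1$, see~\cite[Section 1.2.5]{V09} and the survey~\cite{V06}. To our knowledge, neither the order of the correlation length nor its finiteness for small $\lambda$ has been established for $d\geq 2$. A mass is known to appear when the field is confined between two walls~\cite{BEF,Sak} (see~\cite{MP} for integer heights), or is pinned at zero without a wall~\cite{BV}. Those measures are symmetric under $\varphi\mapsto-\varphi$, so that covariances are two-point functions and have a graphical representation. Above a single wall this symmetry is lost.

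We prove exponential decay for all $\lambda>0$ and $d\geq2$, and confirm the predicted exponent. For $d\geq3$ we obtain the exact asymptotics of the correlation length and identify the scaling limit.
\medskip

Let us define the model. For finite $\Lambda\subseteq\Z^d$, let $\PP_\Lambda$ be the law of the Gaussian free field that vanishes outside $\Lambda$, with density proportional to $\exp\{-\frac12\sum_{\{x,y\}}(\varphi_x-\varphi_y)^2\}$, the sum being over nearest-neighbor edges. For $d\geq3$ we write $g$ for the variance of $\varphi_0$ in the limit $\Lambda\uparrow\Z^d$. For $\lambda>0$ set
\begin{equation}\label{eq:model}
\mu^\lambda_\Lambda(\De\varphi)=\frac1{Z^\lambda_\Lambda}\exp\Big\{-\lambda\sum_{x\in\Lambda}\varphi_x\Big\}\one_{\{\varphi\geq0\}}\,\PP_\Lambda(\De\varphi).
\end{equation}
As $\Lambda\uparrow\Z^d$ these measures increase to a translation invariant measure $\mu^\lambda$. We denote its mean height, covariance and susceptibility by
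\[
h(\lambda)=\E^\lambda[\varphi_0],\qquad G_\lambda(x)=\Cov^\lambda(\varphi_0,\varphi_x),\qquad\chi(\lambda)=\sum_{x\in\Z^d}G_\lambda(x).
\]
The mass, or inverse correlation length, is
\[
m(\lambda)=\liminf_{|x|\to\infty}\Big(-\frac1{|x|}\log G_\lambda(x)\Big).
\]
The spectral gap $\gamma(\lambda)$ is the largest $\gamma$ such that $\gamma\Var^\lambda(f)\leq\sum_x\E^\lambda[(\partial_xf)^2]$ for all local $C^1$ functions $f$ with bounded gradient. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ stays between two positive constants. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $d\geq2$. For every $\lambda>0$ one has $\gamma(\lambda)>0$ and $m(\lambda)>0$. As $\lambda\downarrow0$, the following holds.
\begin{itemize}
\item[i)] If $d\geq3$, then $h(\lambda)^2=2g\log(1/\lambda)-g\log(2\pi g)+o(1)$, and
\begin{equation}
m(\lambda)^2\sim\gamma(\lambda)\sim\frac1{\chi(\lambda)}\sim\lambda\sqrt{\frac{2\log(1/\lambda)}{g}}\,.
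\end{equation}
\item[ii)] If $d=2$, then $h(\lambda)=\frac1{\sqrt{2\pi}}\big(\log(1/\lambda)-\frac34\log\log(1/\lambda)\big)+O(1)$, and
\begin{equation}
m(\lambda)^2\asymp\gamma(\lambda)\asymp\frac1{\chi(\lambda)}\asymp\lambda\,.
\end{equation}
\item[iii)] If $d\geq3$ and $L_\lambda=\chi(\lambda)^{1/2}$, then for every $f\in C_c^\infty(\R^d)$ the variable
\[
L_\lambda^{-1-d/2}\sum_{x\in\Z^d}f(x/L_\lambda)\,\big(\varphi_x-h(\lambda)\big)
\]
converges in law under $\mu^\lambda$ to a centered Gaussian of variance $\int_{\R^d}f\,(1-\Delta_{\R^d})^{-1}f$.
\end{itemize}
\end{theorem}

The formula in i) has a simple interpretation. An interface at height $u$ receives from the wall a pressure close to the Gaussian density $(2\pi g)^{-1/2}e^{-u^2/2g}$. This pressure balances $\lambda$ at $u=h$, and its slope there is $-\lambda h/g$. The theorem says that this restoring force is the true squared mass. The delicate point is that $m$ and $\gamma$ are decay rates at infinite distance and infinite time, for fixed $\lambda$. They might be governed by rare regions where the interface detaches from the wall, and we have to rule this out.

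The bound $\gamma\geq c/\chi$ is the Kannan--Lov\'asz--Simonovits inequality~\cite{KLS} for this family of log-concave measures. A dimension-free form of that inequality would deduce the order of $\gamma$ from that of $\chi$. It would not give $\gamma\chi\to1$, on which i) and iii) depend, and we make no use of it.

The existence of a mass needs neither a Gaussian interaction nor a linear potential.

\begin{theorem}\label{thm:general}
Let $d\geq1$. Let $V$ be smooth and even with $V(0)=0$ and $0\leq V''\leq c_+<\infty$, and let $U:\R\to(-\infty,\infty]$ be convex with $0<\int e^{-U}<\infty$. On the torus $(\Z/N\Z)^d$, $N\geq3$, consider the probability density proportional to
\[
\exp\Big\{-\sum_{\{x,y\}}V(\varphi_x-\varphi_y)-\sum_xU(\varphi_x)\Big\}.
\]
There are $c,C>0$, independent of $N$, such that its spectral gap is at least $c$ and $|\Cov(\varphi_x,\varphi_y)|\leq Ce^{-c\,\mathrm{dist}(x,y)}$ for all $x,y$.
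\end{theorem}

This covers a hard wall with any increasing convex external potential, as considered in~\cite{V04}. It also covers an anharmonic interface between two walls.
\medskip

Here is how the proofs go. Our starting point is the method of~\cite{CP}. There, the mean of the field above the wall is treated as a superharmonic function, whose harmonicity defect is the density of the field at the wall (an identity from~\cite{DG}). The defect is estimated in terms of the height. The mean is then compared with a harmonic average, at the price of the defect times the mean exit time of the random walk. We use both halves of this idea.

First, in our model the defect is exactly $\lambda$. For $d\geq3$, a two-sided estimate of it through harmonic averages gives $h$ with an error $o(1/h)$, which is enough to determine $\chi$. For $d=2$ we use instead the tightness of the maximum of the free field~\cite{BZ}.

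Second, we run the comparison with the exit time backwards, along each trajectory of the Langevin dynamics. Covariances are given by a random walk that is killed when it meets a contact with the wall~\cite{HS,DGI,DZ}. Lowering $\lambda$ by $\eta$ raises the interface by at least $\eta$ times the mean lifetime of this walk, so heights bound lifetimes. The key step, Proposition~\ref{prop:stability}, shows that this bound survives an arbitrary square integrable shift of the driving noise, because the shift can be absorbed in a further small change of $\lambda$. This is a form of sprinkling, in the spirit of~\cite{Szn}. Talagrand's transport inequality then turns the bound on the mean lifetime into an exponential tail, with asymptotically the same constant when $d\geq3$.
\medskip

Section~\ref{sec:tools} fixes notation and collects the tools. Section~\ref{sec:height} computes $h$ and $\chi$. Section~\ref{sec:lifetime} contains the estimate on the lifetime. Parts i) and ii) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:mass}, and part iii) in Section~\ref{sec:limit}, which ends with some remarks. Theorem~\ref{thm:general} is proved in Appendix~\ref{app}.

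Unless we say otherwise, the positive constants $c,C,\dots$ depend only on $d$ and may differ from one occurrence to the next.

\section{Notation and basic tools}\label{sec:tools}

We write $|\cdot|$, $|\cdot|_1$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm, the $\ell^1$-norm and the scalar product, and $Q_\ell=[-\ell,\ell]^d\cap\Z^d$. Limits $\Lambda\uparrow\Z^d$ are taken along $\Lambda=Q_N$, and $\partial\Lambda$ is the external vertex boundary. Functions on $\Lambda$ are extended by zero. Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, let $\Delta_\Lambda$ be its Dirichlet version, and let $g_\Lambda=(-\Delta_\Lambda)^{-1}$, the covariance of $\PP_\Lambda$. Under $P_x$, the process $X$ is the random walk on $\Z^d$ with generator $\Delta$ started at $x$.

For $Q\subseteq\Lambda$, let $\xi^Q$ be the harmonic extension to $Q$ of the values of $\varphi$ outside $Q$. Under $\PP_\Lambda$ one has $\varphi=\xi^Q+\psi$, where $\psi$ has law $\PP_Q$ and is independent of the field outside $Q$. We allow site-dependent fields $\lambda\in\R^\Lambda$ in~\eqref{eq:model}. The measures $\mu^\lambda_\Lambda$ satisfy the FKG inequality and the Brascamp--Lieb inequalities~\cite{BL,DGI}
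\begin{equation}\label{eq:BL}
\Var^\lambda_\Lambda\langle f,\varphi\rangle\leq\langle f,g_\Lambda f\rangle,\qquad
\E^\lambda_\Lambda\big[e^{\langle f,\varphi-\E^\lambda_\Lambda\varphi\rangle}\big]\leq e^{\frac12\langle f,g_\Lambda f\rangle}.
\end{equation}
We use the result of~\cite{V04} (see also~\cite[Section 1.2.5]{V09}) as an a priori bound: as $\lambda\downarrow0$,
\begin{equation}\label{eq:apriori}
\lim_{\Lambda\uparrow\Z^d}\E^\lambda_\Lambda[\varphi_0]\asymp
\begin{cases}\log(1/\lambda),&d=2,\\ \sqrt{\log(1/\lambda)},&d\geq3.\end{cases}
\end{equation}
By FKG, $\mu^\lambda_\Lambda$ increases with $\Lambda$ and decreases with $\lambda$. So $\mu^\lambda$ exists for all $\lambda>0$, is invariant under the symmetries of $\Z^d$, and satisfies the DLR equations. All moments converge, since by log-concavity they are controlled by the first one.

\begin{lemma}[Harmonicity defect]\label{lem:defect}
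Let $Q\ni0$ be finite, and let $\rho_Q$ be the value at $0$ of the conditional density of $\varphi_0$ under $\mu^\lambda$, given the field outside $Q$. Then $\E^\lambda[\rho_Q]=\lambda$.
\end{lemma}
\begin{proof}
By the tower property we may take $Q=\{0\}$. The logarithmic derivative of the conditional density is $\Delta\varphi(0)-\lambda$. Integrating over $\varphi_0\in[0,\infty)$ and averaging gives $\E^\lambda[\rho_Q]=\lambda-\Delta\E^\lambda[\varphi_\cdot](0)$, and $\E^\lambda[\varphi_\cdot]$ is constant.
\end{proof}

To use the dynamics we soften the wall. Fix a smooth convex $U_1\geq0$ that vanishes exactly on $[0,\infty)$ and whose second derivative is bounded and non-increasing. Let $U=nU_1$, and let $\mu^\lambda_{\Lambda,n}$ be obtained by replacing $\one_{\{\varphi\geq0\}}$ with $\exp\{-\sum_xU(\varphi_x)\}$ in~\eqref{eq:model}. It converges to $\mu^\lambda_\Lambda$, with all moments, as $n\to\infty$. Note that $U'$ is \emph{concave}.

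Let $\Omega$ be the set of continuous paths $B:(-\infty,0]\to\R^\Lambda$ with $B_0=0$ and $|B_t|=o(|t|)$ at $-\infty$. Let $\bE$ be the expectation under the Wiener measure on $\Omega$. The equation
\begin{equation}\label{eq:SDE}
\De\varphi_t=\big(\Delta_\Lambda\varphi_t-U'(\varphi_t)-\lambda\big)\De t+\sqrt2\,\De B_t,\qquad t\leq0,
\end{equation}
has a Lipschitz and strictly dissipative drift. Hence, for every $B\in\Omega$, its integral form has a unique solution $\varphi^\lambda(B)$ of polynomial growth. Under the Wiener measure this solution is a stationary reversible diffusion with marginal $\mu^\lambda_{\Lambda,n}$. We call its generator $\cA$.

The Helffer--Sj\"ostrand operator $\cL=\cL^\lambda_{\Lambda,n}=-\cA-\Delta_\Lambda+U''(\varphi_x)$ acts on functions $u(x,\varphi)$, $x\in\Lambda$. It is self-adjoint for $(u,v)=\sum_x\E[\bar u(x)v(x)]$, where $\E$ refers to $\mu^\lambda_{\Lambda,n}$, and we denote the corresponding norm by $\|\cdot\|$. By~\cite{HS,DGI}, with $\partial f=(\partial_xf)_{x\in\Lambda}$,
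\begin{equation}\label{eq:HS}
\Cov^\lambda_{\Lambda,n}(f_1,f_2)=(\partial f_1,\cL^{-1}\partial f_2).
\end{equation}
Given a solution $\varphi$ of~\eqref{eq:SDE}, $t\leq0$ and $x\in\Lambda$, start $X$ at $x$. Kill it when it leaves $\Lambda$, and also at rate $U''(\varphi_{t-s}(X_s))$ at time $s$. Let $\tau$ be its lifetime, and set
\begin{equation}
q^{t,x}_s(y)=P_x[X_s=y,\,\tau>s],\qquad T_t(x)=E_x[\tau]=\int_0^\infty|q_s^{t,x}|_1\,\De s.
\end{equation}
The Feynman--Kac formula and reversibility give
\begin{equation}\label{eq:RW}
\Cov^\lambda_{\Lambda,n}(\varphi_x,\varphi_y)=\int_0^\infty\bE\big[q^{0,x}_s(y)\big]\De s,\qquad
(\one,e^{-s\cL}\one)=\sum_{x\in\Lambda}\bE\big[|q^{0,x}_s|_1\big].
\end{equation}
The semigroup preserves positivity, so $(u,e^{-s\cL}u)\leq\sup|u|^2\,(\one,e^{-s\cL}\one)$. Since bounded functions are dense, the spectral theorem shows that
\begin{equation}\label{eq:criterion}
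\sup_{s\geq0}e^{as}(\one,e^{-s\cL}\one)<\infty\quad\Longrightarrow\quad\cL\geq a.
\end{equation}

The next lemma is an inequality of GHS type, compare~\cite{EMN}.

\begin{lemma}\label{lem:GHS}
The covariance $\Cov^\lambda_\Lambda(\varphi_x,\varphi_y)$ is non-negative, non-increasing in each coordinate of $\lambda\in\R^\Lambda$, and non-decreasing in $\Lambda$.
\end{lemma}
\begin{proof}
By the comparison principle, $\varphi^\lambda(B)$ is non-increasing in $\lambda$. The killing rate is therefore non-decreasing in $\lambda$, and the first two claims follow from~\eqref{eq:RW} as $n\to\infty$. For $\Lambda\subseteq\Lambda'$, sending $\lambda_z\to\infty$ for $z\in\Lambda'\setminus\Lambda$ turns $\mu^\lambda_{\Lambda'}$ into $\mu^\lambda_\Lambda$. This gives the third claim.
\end{proof}

For constant $\lambda$ we have $\frac{\De}{\De\lambda}\E^\lambda_\Lambda[\varphi_x]=-\sum_y\Cov^\lambda_\Lambda(\varphi_x,\varphi_y)$. By Lemma~\ref{lem:GHS} and monotone convergence, $\chi$ is non-increasing and, for $0<\lambda_1<\lambda_2$,
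\begin{equation}\label{eq:increments}
0\leq\E^{\lambda_1}_\Lambda[\varphi_x]-\E^{\lambda_2}_\Lambda[\varphi_x]\leq\int_{\lambda_1}^{\lambda_2}\chi(\lambda)\,\De\lambda=h(\lambda_1)-h(\lambda_2).
\end{equation}
In particular $\chi$ is finite. By the same lemma and dominated convergence,
\begin{equation}\label{eq:fourier}
\lim_{\Lambda\uparrow\Z^d}\frac1{|\Lambda|}\sum_{x,y\in\Lambda}e^{ip\cdot(y-x)}\Cov^\lambda_\Lambda(\varphi_x,\varphi_y)=\sum_xe^{ip\cdot x}G_\lambda(x)=:\widehat G_\lambda(p).
\end{equation}

Finally, we need two facts about shifts of the noise. For $F\in L^2((-\infty,0];\R^\Lambda)$, define $B^F\in\Omega$ by $\sqrt2\,\De B^F_t=\sqrt2\,\De B_t+F_t\,\De t$. If $f_1$ is bounded and measurable and $f_2$ is integrable, then
\begin{equation}\label{eq:talagrand}
f_1(B^F)\leq f_2(B)+\tfrac14\|F\|_{L^2}^2\ \text{ for all }B,F\quad\Longrightarrow\quad\bE[e^{f_1}]\leq e^{\bE[f_2]}.
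\end{equation}
This is the dual form~\cite{BG} of Talagrand's inequality~\cite{Tal}, which holds on Wiener space~\cite{FU}. Indeed, that inequality realizes the law with density $e^{f_1}/\bE[e^{f_1}]$ as $B^F$, where $F$ is random and the mean of $\frac14\|F\|^2_{L^2}$ is at most the relative entropy.

For $\kappa>0$, we call a time $t\leq0$ \emph{$\kappa$-good} for $F$ if $\int_0^S|F_{t-s}|^2\De s\leq\kappa^2S$ for all $S>0$. By the one-sided maximal inequality of F.~Riesz,
\begin{equation}\label{eq:bad}
\text{the times that are not $\kappa$-good have Lebesgue measure at most }\kappa^{-2}\|F\|_{L^2}^2.
\end{equation}
At a $\kappa$-good time, Cauchy--Schwarz gives $\int_0^S|F_{t-s}|\De s\leq\kappa S$ for all $S$. Hence
\begin{equation}\label{eq:good}
\int_0^\infty\omega(s)|F_{t-s}|\,\De s\leq\kappa\int_0^\infty\omega(s)\,\De s\qquad\text{for every non-increasing }\omega\geq0.
\end{equation}

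\section{Height and susceptibility of the interface}\label{sec:height}

In this section $\lambda\downarrow0$, and we write $h=h(\lambda)$. We compute $h$ precisely enough to read off $\chi$ from~\eqref{eq:increments}.

\subsection{Dimension three and higher}

Let $p_v$ denote the centered Gaussian density of variance $v$.

\begin{prop}\label{prop:height3}
If $d\geq3$, then $\lambda\sim p_g(h)$.
\end{prop}
\begin{proof}
Let $Q=Q_\ell$ with $\ell=\lceil h^6\rceil$, and put $v=g_Q(0,0)$. Then $0\leq g-v\leq C\ell^{2-d}\leq Ch^{-6}$, so that $p_v(h)\sim p_g(h)$. Put $\xi=\xi^Q-\lambda g_Q\one$. By~\eqref{eq:apriori}, $h\to\infty$ and $0\leq\lambda g_Q\one\leq C\lambda\ell^2=o(h^{-2})$. The variable $\xi^Q_0$ has mean $h$, and its variance under $\PP_\Lambda$ is at most $g-v$. Thus~\eqref{eq:BL} gives
\begin{equation}\label{eq:subgauss}
\E^\lambda\big[e^{s(\xi^Q_0-h)}\big]\leq e^{Cs^2h^{-6}},\qquad s\in\R.
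\end{equation}
Fix the field outside $Q$, and let $P$ be the law of $\xi+\psi$ with $\psi$ distributed as $\PP_Q$. The conditional law of $\varphi$ in $Q$ is $P[\,\cdot\,|\varphi\geq0]$. With $A=\{\varphi\geq0\text{ on }Q\setminus\{0\}\}$, we have
\begin{equation}\label{eq:rho}
\rho_Q=p_v(\xi_0)\,\frac{P[A\,|\,\varphi_0=0]}{P[A,\,\varphi_0\geq0]}.
\end{equation}
By Lemma~\ref{lem:defect}, we must show that $\E^\lambda[\rho_Q]\sim p_g(h)$.

\emph{Upper bound.} The function $s\mapsto P[A\,|\,\varphi_0=s]$ is non-decreasing, so $\rho_Q\leq p_v(\xi_0)/P[\varphi_0\geq0]$. Since $\xi^Q\geq0$, the denominator is at least $1/3$. It is $1-o(1)$ when $\xi_0\geq h/2$. By~\eqref{eq:subgauss}, the event $\{\xi_0<h/2\}$ has probability at most $e^{-ch^8}=o(p_g(h))$. Moreover,
\[
p_v(\xi_0)\leq p_v(h)\exp\{-h(\xi_0-h)/v\},
\]
and by~\eqref{eq:subgauss} the mean of the exponential is at most $1+o(1)$.

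\emph{Lower bound.} Let $\beta<1$ be the probability that $X$ hits $0$ when started at a neighbor of $0$. Then $g_Q(y,0)/v\leq\beta$ for $y\neq0$. By~\eqref{eq:subgauss}, \eqref{eq:BL} and a union bound, with probability $1-o(1)$,
\[
|\xi_0-h|\leq h^{-2}\qquad\text{and}\qquad\varphi\geq\tfrac12(1+\beta)h\ \text{ on }\partial Q.
\]
On this event $p_v(\xi_0)\sim p_g(h)$. Also, under $P[\,\cdot\,|\varphi_0=0]$, each $\varphi_y$ with $y\in Q\setminus\{0\}$ has variance at most $g$ and mean
\[
\xi_y-\xi_0\,g_Q(y,0)/v\geq\tfrac12(1-\beta)h-o(1).
\]
So $P[A\,|\,\varphi_0=0]\geq1-|Q|e^{-ch^2}$. As the denominator in~\eqref{eq:rho} is at most one, the bound follows.
\end{proof}

\subsection{Dimension two}

Let $d=2$ and $\fm(\ell)=\sqrt{2/\pi}\,(\log\ell-\frac38\log\log\ell)$. Let $M_\ell$ be the maximum of the field under $\PP_{Q_\ell}$. Bramson and Zeitouni~\cite{BZ} proved that $M_\ell$ has mean $\fm(\ell)+O(1)$ and that $M_\ell-\fm(\ell)$ is tight.

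Let $M_\ell'\leq M_\ell$ be the maximum of the same field over $Q_{\ell/2}$. By the Markov property and Jensen's inequality, its mean is at least that of $M_{\lfloor\ell/2\rfloor}$. So $M_\ell-M'_\ell$ has bounded mean, and $M'_\ell-\fm(\ell)$ is tight too. The distribution function of $M'_\ell$ is log-concave by Pr\'ekopa's theorem. Together with tightness, this gives constants $c_1,C_1$ such that, for large $\ell$,
\begin{equation}\label{eq:lowertail}
-\log\PP_{Q_\ell}[M'_\ell\leq s]\geq c_1(\fm(\ell)-s)-C_1,\qquad s\in\R.
\end{equation}
We also use standard Green function estimates~\cite{LL} and the mean value inequality. The latter says that a non-negative subharmonic function on $Q_\ell$ is bounded on $Q_{\ell/2}$ by $C$ times its average over $Q_{3\ell/4}$.

\begin{prop}\label{prop:height2}
If $d=2$ and $L=\lceil\lambda^{-1/2}\rceil$, then $h=\fm(L)+O(1)$.
\end{prop}
\begin{proof}
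We estimate from both sides the relative entropy of $\mu^\lambda_\Lambda$ with respect to $\PP_\Lambda$,
\[
\mathsf H_\Lambda=-\log Z^\lambda_\Lambda-\lambda\sum_{x\in\Lambda}\E^\lambda_\Lambda[\varphi_x],\qquad\Lambda=Q_N.
\]

\emph{Upper bound.} Let $\widetilde\PP_\Lambda$ be the centered Gaussian law with covariance $(\lambda-\Delta_\Lambda)^{-1}$. Let $\widetilde\PP$ be its analogue on $\Z^2$, with covariance $\tilde g$. Under $\widetilde\PP$, the field on $Q_L$ is $\tilde\psi+\tilde\xi$, where $\tilde\psi$ has law $\widetilde\PP_{Q_L}$ and $\Delta\tilde\xi=\lambda\tilde\xi$ in $Q_L$. For $x\in Q_{3L/4}$, the variance of $\tilde\xi_x$ is at most $\max_{y\notin Q_L}\tilde g(x,y)\leq C$. Since $\tilde\xi^2$ is subharmonic, its maximum over $Q_{L/2}$ has bounded mean. By Anderson's inequality, $\max|\tilde\psi|$ is stochastically smaller than the same quantity under $\PP_{Q_L}$. Hence, for $t=\fm(L)+C$ with $C$ large,
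\[
\widetilde\PP\big[|\varphi|\leq t\text{ on }Q_{L/2}\big]\geq\tfrac12.
\]
By Anderson's inequality again, the same holds under $\widetilde\PP_\Lambda$ for every translate of $Q_{L/2}$. We cover $\Lambda$ by such translates and use FKG. For large $N$, the event $A=\{\varphi\geq-t\text{ on }\Lambda\}$ then satisfies $\widetilde\PP_\Lambda[A]\geq e^{-C\lambda|\Lambda|}$.

Write $\E_\Lambda$ for the expectation under $\PP_\Lambda$. Let $b=-\Delta_\Lambda\one$, which is bounded and supported on $O(N)$ sites, and let $f=\lambda\one+tb$. Shifting the field by $t$ on $\Lambda$ gives
\[
Z^\lambda_\Lambda=e^{-\lambda t|\Lambda|-t^2\langle\one,b\rangle/2}\,\E_\Lambda\big[e^{-\langle f,\varphi\rangle};A\big].
\]
With $D=\De\widetilde\PP_\Lambda/\De\PP_\Lambda$, Cauchy--Schwarz and a Gaussian integration yield
\[
\widetilde\PP_\Lambda[A]^2\leq\E_\Lambda\big[e^{-\langle f,\varphi\rangle};A\big]\,\E_\Lambda\big[D^2e^{\langle f,\varphi\rangle}\big]
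\leq\E_\Lambda\big[e^{-\langle f,\varphi\rangle};A\big]\,\E_\Lambda[D^2]\,e^{|f|^2/4\lambda}.
\]
Here $|f|^2\leq2\lambda^2|\Lambda|+Ct^2N$. The eigenvalues $a_k$ of $\lambda g_\Lambda$, indexed by $k\in\{1,\dots,2N+1\}^2$, satisfy $a_k\leq C\lambda N^2/|k|^2$. Therefore
\[
\log\E_\Lambda[D^2]=\sum_k\log\frac{1+a_k}{\sqrt{1+2a_k}}\leq\frac12\sum_k\log(1+a_k^2)
\leq\int_{\R^2}\log\Big(1+\frac{C\lambda^2N^4}{|z|^4}\Big)\De z\leq C\lambda|\Lambda|.
\]
Since the average of $\E^\lambda_\Lambda[\varphi_x]$ over $\Lambda$ tends to $h$, these estimates give
\begin{equation}\label{eq:entropyup}
\limsup_{N\to\infty}\frac{\mathsf H_\Lambda}{\lambda|\Lambda|}\leq\fm(L)-h+C.
\end{equation}
As $\mathsf H_\Lambda\geq0$, we get $h\leq\fm(L)+C$.

\emph{Lower bound.} Place in $\Lambda$ a family of $(1+o_N(1))|\Lambda|/(2\ell+2)^2$ disjoint, non-adjacent boxes $Q=z+Q_\ell$, and write $Q'=z+Q_{\ell/2}$. Condition on the field outside these boxes. Under $\PP_\Lambda$ the boxes become independent, while under $\mu^\lambda_\Lambda$ the field is non-negative in each of them. The chain rule for relative entropy, symmetry and~\eqref{eq:lowertail} give
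\begin{equation}\label{eq:entropydown}
\mathsf H_\Lambda\geq\sum_Q\E^\lambda_\Lambda\Big[-\log\PP_Q\big[\psi\geq-\xi^Q\text{ on }Q'\big]\Big]
\geq\sum_Q\Big(c_1\big(\fm(\ell)-\E^\lambda_\Lambda[\max_{Q'}\xi^Q]\big)-C_1\Big).
\end{equation}
We have $\E^\lambda_\Lambda[\xi^Q_x]\leq h$ for all $x$. Let $\zeta=\xi^Q-\E^\lambda_\Lambda[\xi^Q]$. For $x\in z+Q_{3\ell/4}$, $x\neq z$, inequality~\eqref{eq:BL} shows that
\[
\E^\lambda_\Lambda[(\zeta_x-\zeta_z)^2]\leq\Var_{\PP_\Lambda}(\varphi_x-\varphi_z)-\Var_{\PP_Q}(\varphi_x-\varphi_z)\leq C,
\]
because both variances equal $\frac1\pi\log|x-z|+O(1)$. The mean value inequality for $(\zeta-\zeta_z)^2$ now gives $\E^\lambda_\Lambda[\max_{Q'}\xi^Q]\leq h+C$.

Take $\ell=\lfloor\delta L\rfloor$, with $\delta$ a constant so small that $K=c_1/(\lambda(2\ell+2)^2)\geq2$. Then $K$ is bounded and $\fm(\ell)=\fm(L)+O(1)$. From~\eqref{eq:entropyup} and~\eqref{eq:entropydown} we get $K(\fm(L)-h)\leq\fm(L)-h+C$, and so $h\geq\fm(L)-C$.
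\end{proof}

\begin{corollary}\label{cor:chi}
If $d\geq3$, then $\chi(\lambda)\sim g/(\lambda h)$. If $d=2$, then $\chi(\lambda)\asymp1/\lambda$.
\end{corollary}
\begin{proof}
Since $\chi$ is non-increasing, \eqref{eq:increments} gives, for $0<s<1<s'$,
\[
\frac{h(\lambda)-h(s'\lambda)}{(s'-1)\lambda}\leq\chi(\lambda)\leq\frac{h(s\lambda)-h(\lambda)}{(1-s)\lambda}.
\]
For $d\geq3$, Proposition~\ref{prop:height3} gives $h(\lambda)^2-h(r\lambda)^2=2g\log r+o(1)$ for fixed $r>0$. Hence $h(\lambda)-h(r\lambda)=(g\log r+o(1))/h$, and we let $s,s'\to1$. For $d=2$, we use Proposition~\ref{prop:height2} with $s=1/2$ and $s'$ a large constant.
\end{proof}

\section{Lifetime of the random walk killed at the wall}\label{sec:lifetime}

In this section we bound the spectrum of $\cL$ from below in terms of increments of $h$. We fix $\Lambda$, $n$, $\lambda>0$, and three parameters $\delta\in(0,1)$, $\eta\in(0,\lambda)$ and $\kappa>0$. We set $\alpha=1/2$ if $d=2$ and $\alpha=3/4$ if $d\geq3$.

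\subsection{Stability under a shift of the noise}

The first lemma compares two solutions through the killed walk of one of them.

\begin{lemma}\label{lem:tangent}
Let $\varphi$ solve~\eqref{eq:SDE}, and let $q$ be the associated kernel. Let $\varphi'$ be the solution of the same equation with an additional drift $J_t$, which is the sum of a constant and a function in $L^2$. Then
\[
\varphi'_t(x)\geq\varphi_t(x)+\int_0^\infty\langle q^{t,x}_s,J_{t-s}\rangle\,\De s.
\]
\end{lemma}
\begin{proof}
The difference $W=\varphi'-\varphi$ is absolutely continuous. By concavity of $U'$,
\[
\partial_tW=\Delta_\Lambda W-\big(U'(\varphi+W)-U'(\varphi)\big)+J\geq\Delta_\Lambda W-U''(\varphi)W+J.
\]
The kernel $q_s=q_s^{t,x}$ is non-negative and satisfies $\partial_sq_s=\Delta_\Lambda q_s-U''(\varphi_{t-s})q_s$. Hence $\frac{\De}{\De s}\langle q_s,W_{t-s}\rangle\leq-\langle q_s,J_{t-s}\rangle$. We integrate over $s\geq0$. There is no term at infinity, because $q_s$ decays exponentially and $W$ has polynomial growth.
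\end{proof}

The second lemma says that, at a good time, the shift $F$ acts no more strongly than a small constant drift, up to an additive error. The constant in it does not depend on $\Lambda$ or $n$.

\begin{lemma}\label{lem:absorb}
There is $C_2=C_2(d)$ such that, with
\begin{equation}\label{eq:w}
w=C_2\,\kappa^{1/\alpha}(\delta\eta)^{1-1/\alpha},
\end{equation}
the following holds. If $t$ is $\kappa$-good for $F$, then the kernel and the mean lifetime associated with any field and any noise satisfy
\[
\int_0^\infty|\langle q^{t,x}_s,F_{t-s}\rangle|\,\De s\leq\delta\eta\,T_t(x)+w,\qquad x\in\Lambda.
\]
\end{lemma}
\begin{proof}
The survival probability $M(s)=|q_s^{t,x}|_1$ is non-increasing and at most one. Ignoring the killing during $[s/2,s]$, we bound $q_s^{t,x}$ by the convolution of $q_{s/2}^{t,x}$ with the heat kernel of $X$ at time $s/2$. The $\ell^2$-norm of that kernel is $P_0[X_s=0]^{1/2}\leq Cs^{-\alpha}$. So $|q_s^{t,x}|\leq CM(s/2)s^{-\alpha}$, and the right-hand side is non-increasing in $s$. By~\eqref{eq:good} and a change of variables, the integral in the statement is at most
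\[
C\kappa\int_0^\infty M(s)s^{-\alpha}\,\De s\leq\delta\eta\int_0^\infty M(s)\,\De s+\int_0^\infty\big(C\kappa s^{-\alpha}-\delta\eta\big)_+\De s.
\]
The first term is $\delta\eta\,T_t(x)$, and the second has the form~\eqref{eq:w}.
\end{proof}

We now combine the two lemmas. The right-hand side below does not involve $F$.

\begin{prop}\label{prop:stability}
Let $T_t(x;B)$ be the mean lifetime associated with $\varphi^\lambda(B)$. For all $B\in\Omega$, all $F$, all $x\in\Lambda$ and all times $t$ that are $\kappa$-good for $F$,
\begin{equation}
T_t(x;B^F)\leq Y_t(x;B):=\frac{\varphi^{\lambda-\eta}_t(x;B)-\varphi^{\lambda+\delta\eta}_t(x;B)+2w}{(1-\delta)\eta}.
\end{equation}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:tangent} to $\varphi=\varphi^\lambda(B^F)$ with $J=\eta-F$, and then Lemma~\ref{lem:absorb}. This gives
\[
\varphi^{\lambda-\eta}_t(x;B)\geq\varphi^\lambda_t(x;B^F)+(1-\delta)\eta\,T_t(x;B^F)-w.
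\]
The same lemmas, applied to $\varphi=\varphi^{\lambda+\delta\eta}(B)$ with $J=\delta\eta+F$, give
\[
\varphi^\lambda_t(x;B^F)\geq\varphi^{\lambda+\delta\eta}_t(x;B)-w.
\]
It remains to add the two inequalities.
\end{proof}

\subsection{Lower bound on the spectrum}

Define
\[
\Gamma(\lambda)=\inf_\Lambda\,\liminf_{n\to\infty}\,\inf\mathrm{spec}\,\cL^\lambda_{\Lambda,n}.
\]

\begin{prop}\label{prop:spectrum}
For all $\delta\in(0,1)$, $\eta\in(0,\lambda)$ and $\kappa>0$, with $w$ as in~\eqref{eq:w},
\begin{equation}\label{eq:spectrum}
\Gamma(\lambda)\geq\min\bigg\{\frac{1-\delta}{1+\delta}\cdot\frac{\eta}{h(\lambda-\eta)-h(\lambda+\delta\eta)+2w}\,,\ \frac{\delta\kappa^2}{16}\bigg\}.
\end{equation}
\end{prop}
\begin{proof}
Fix $\Lambda$ and $n$. Put $\bar Y=\max_{x\in\Lambda}\bE[Y_0(x)]$ and $a=1/((1+\delta)\bar Y)$. By~\eqref{eq:increments}, the limit of $a$ as $n\to\infty$ is at least the first entry of the minimum. By~\eqref{eq:RW} and~\eqref{eq:criterion}, it suffices to prove that the walk started at time $0$ from $x\in\Lambda$ satisfies
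\begin{equation}\label{eq:goal}
\bE P_x[\tau>t]\leq C_{\Lambda,n}e^{-at}+e^{-\delta\kappa^2t/16},\qquad t\geq0.
\end{equation}
We let $X$ continue after $\tau$, so that it is independent of $B$. We set $T=Y=0$ outside $\Lambda$, and define
\[
I_t=\int_0^t\min\{T_{-s}(X_s),2/a\}\,\De s.
\]

\emph{Step 1: survival is unlikely when $I_t$ is small.} Fix $B$. By the Markov property, $N_s=T_{-s}(X_s)\one_{\{\tau>s\}}$ is the conditional mean of $(\tau-s)_+$ given the past. So $N_s+\min\{s,\tau\}$ is a martingale. For every $T\geq0$ one has $(2a-a^2\min\{T,2/a\})\,T\leq1$. It follows that $N_s\exp\{2as-a^2I_s\}$ is a supermartingale. On $\Lambda$, the function $T$ lies between $(2d+\sup U'')^{-1}$ and the largest mean exit time from $\Lambda$. Therefore
\begin{equation}\label{eq:step1}
P_x[\tau>t,\ I_t\leq t/a]\leq C_{\Lambda,n}\,e^{-at}.
\end{equation}

\emph{Step 2: $I_t$ is rarely large.} Now fix the path $X$. We apply Proposition~\ref{prop:stability} at good times, and use~\eqref{eq:bad} for the other times. Since $Y\geq0$, for all $B$ and $F$,
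\[
I_t(B^F)\leq\int_0^tY_{-s}(X_s;B)\,\De s+\frac{2}{a\kappa^2}\|F\|^2_{L^2}.
\]
Multiply by $\theta=a\kappa^2/8$. Then~\eqref{eq:talagrand} and stationarity give $\bE[e^{\theta I_t}]\leq e^{\theta\bar Yt}$. As $1/a=(1+\delta)\bar Y$, the event $\{I_t>t/a\}$ has probability at most
\[
e^{-\theta\delta\bar Yt}=\exp\Big\{-\frac{\delta\kappa^2t}{8(1+\delta)}\Big\}\leq e^{-\delta\kappa^2t/16}.
\]
Averaging this over $X$, and~\eqref{eq:step1} over $B$, we obtain~\eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:Gamma}
One has $\Gamma(\lambda)>0$ for every $\lambda>0$. As $\lambda\downarrow0$, one has $\Gamma(\lambda)\geq c\lambda$ if $d=2$, and $\Gamma(\lambda)\geq(1-o(1))/\chi(\lambda)$ if $d\geq3$.
\end{corollary}
\begin{proof}
Any choice of the parameters gives positivity. For $d=2$, take $\delta=1/2$, $\eta=\lambda/2$ and $\kappa^2=\lambda$. Then $w=4C_2$, and the increment of $h$ in~\eqref{eq:spectrum} is bounded by Proposition~\ref{prop:height2}.

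For $d\geq3$, fix $\delta$ and take $\eta=\delta\lambda$ and $\kappa^2=\lambda^{3/4}$. Then $w=C_2\delta^{-2/3}\lambda^{1/6}$. By Corollary~\ref{cor:chi}, $w=o(\eta\chi(\lambda))$ and $\kappa^2\chi(\lambda)\to\infty$. By~\eqref{eq:increments} and the same corollary,
\[
h(\lambda-\eta)-h(\lambda+\delta\eta)\leq(1+\delta)\eta\,\chi((1-\delta)\lambda)\sim\frac{1+\delta}{1-\delta}\,\eta\,\chi(\lambda).
\]
So $\liminf\Gamma\chi\geq(1-\delta)^2/(1+\delta)^2$, and we let $\delta\downarrow0$.
\end{proof}

\section{Spectral gap and correlation length}\label{sec:mass}

We now place $\gamma$ and $m^2$ between $\Gamma$ and $1/\chi$, up to lattice corrections. Both arguments are classical.

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
For every $\lambda>0$, one has $\gamma\geq\Gamma$ and $2(\cosh m-1)\geq\Gamma$.
\end{prop}
\begin{proof}
The first bound follows from~\eqref{eq:HS} by letting $n\to\infty$ and then $\Lambda\uparrow\Z^d$. For the second we use the method of Combes and Thomas~\cite{CT}. Let $\theta\in\R^d$ be such that $r=2(\cosh|\theta|-1)<\Gamma$, and let $E(x)=e^{\theta\cdot x}$. Multiplication by $E$ commutes with $\cA$ and with $U''(\varphi_x)$. Hence, for real $u$,
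\[
(Eu,\cL E^{-1}u)=(u,\cL u)-\sum_{i=1}^d2(\cosh\theta_i-1)\,(u,u(\cdot+e_i))\geq(\Gamma-r-o_n(1))\|u\|^2.
\]
For $u=E\cL^{-1}\one_{\{0\}}$, the left-hand side equals $\E[u(0)]$, which is at most $\|u\|$. So $\|u\|\leq(\Gamma-r-o_n(1))^{-1}$. By~\eqref{eq:HS}, $\E[u(x)]=e^{\theta\cdot x}\Cov^\lambda_{\Lambda,n}(\varphi_0,\varphi_x)$. Passing to the limit and taking $\theta$ parallel to $x$, we find $G_\lambda(x)\leq e^{-|\theta||x|}/(\Gamma-r)$.
\end{proof}

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
For every $\lambda>0$, one has $\gamma\leq1/\chi$ and $4\tanh^2(m/2)\leq1/\chi$.
\end{prop}
\begin{proof}
The first bound follows by testing with $f=\sum_{x\in Q_N}\varphi_x$ and letting $N\to\infty$.

By the Markov property and symmetry, the measures $\mu^\lambda_{Q_N}$ are reflection positive with respect to the hyperplane $\{x_1=0\}$, and so is their limit $\mu^\lambda$. As $\mu^\lambda$ is translation invariant, the shift by $e_1$ acts on the associated Hilbert space as a self-adjoint contraction~\cite{FILS}. Thus, for a finitely supported $f$ on the hyperplane, the covariance of $\langle f,\varphi\rangle$ with its shift by $ke_1$ is the $|k|$-th moment of a finite positive measure on $[-1,1]$. Take for $f$ the $\ell^2$-normalized indicators of growing cubes. In the limit we get such a measure $\sigma$ with
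\[
\sum_{x:\,x_1=k}G_\lambda(x)=\int r^{|k|}\,\sigma(\De r),\qquad k\in\Z.
\]
The left-hand side is $O(e^{-\theta|k|})$ for each $\theta<m$. So $\sigma$ is supported in $[-e^{-m},e^{-m}]$, and
\[
\chi=\int\frac{1+r}{1-r}\,\sigma(\De r)\leq\coth^2(m/2)\int\frac{1-r}{1+r}\,\sigma(\De r)=\coth^2(m/2)\,\widehat G_\lambda(\pi e_1).
\]
It remains to show that $\widehat G_\lambda(\pi e_1)\leq1/4$. For $f(x)=(-1)^{x_1}$ on $\Lambda$, we have $\langle f,\varphi\rangle=\frac12\sum_x(-1)^{x_1}(\varphi_x-\varphi_{x+e_1})$. By Cauchy--Schwarz, $\langle f,g_\Lambda f\rangle\leq\frac14(|\Lambda|+|\partial\Lambda|)$. We conclude by~\eqref{eq:BL} and~\eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, positivity, i) and ii)]
The positivity of $\gamma$ and $m$ follows from Corollary~\ref{cor:Gamma} and Proposition~\ref{prop:lower}. The statements on $h$ and $\chi$ are Propositions~\ref{prop:height3} and~\ref{prop:height2} and Corollary~\ref{cor:chi}. Since $\chi\to\infty$, Proposition~\ref{prop:upper} shows that $m\to0$. The last two propositions then give
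\[
\Gamma\leq\gamma\leq1/\chi,\qquad(1-o(1))\,\Gamma\leq m^2\leq(1+o(1))/\chi.
\]
Corollary~\ref{cor:Gamma} completes the proof.
\end{proof}

\section{Scaling limit: the massive free field}\label{sec:limit}

Let $d\geq3$. We have shown that $\Gamma\chi\to1$, which says that the constant function is almost a ground state of $\cL$. We deduce from this the limit of the covariance. Gaussianity then follows from Lemma~\ref{lem:GHS}.

\begin{lemma}\label{lem:cov}
For every $k\in\R^d$, one has $\widehat G_\lambda(k/L_\lambda)/\chi(\lambda)\to(1+|k|^2)^{-1}$ as $\lambda\downarrow0$.
\end{lemma}
\begin{proof}
Let $e_p(x)=e^{ip\cdot x}$ on $\Z^d$ and $\varepsilon(p)=\sum_i2(1-\cos p_i)\leq|p|^2$. Put $v=\chi^{-1}\cL^{-1}\one$ and $z=\cL^{-1}e_p$, both extended by zero outside $\Lambda$. Let $r=v-1$ on $\Lambda\cup\partial\Lambda$, and let $\|r\|$ be its norm over this set. All limits below are taken as $n\to\infty$ and then $\Lambda\uparrow\Z^d$.

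By~\eqref{eq:HS} and~\eqref{eq:fourier}, $(\one,v)/|\Lambda|\to1$ and $(z,e_p)/|\Lambda|\to\widehat G_\lambda(p)$. Also $(\Gamma-o_n(1))\|v\|^2\leq(v,\cL v)=(\one,v)/\chi$. Expanding the square, we get
\begin{equation}\label{eq:r}
\limsup\frac{\|r\|^2}{|\Lambda|}\leq\frac1{\Gamma\chi}-1.
\end{equation}
For $x\in\Lambda$, the product rule for $\Delta$ gives
\[
\cL(e_pv)(x)=\big(\chi^{-1}+\varepsilon(p)\big)e_p(x)-\sum_{y\sim x}\big(e_p(y)-e_p(x)\big)r(y).
\]
Pairing with $z$, we obtain $(\one,v)=(\chi^{-1}+\varepsilon(p))(z,e_p)-R$, where
\[
R=\sum_{y\in\Lambda\cup\partial\Lambda}\E\Big[r(y)\Big(\varepsilon(p)e_p(y)\bar z(y)+\sum_{x\sim y}\big(\bar z(x)-\bar z(y)\big)\big(e_p(y)-e_p(x)\big)\Big)\Big].
\]
Since $(z,-\Delta_\Lambda z)\leq(z,\cL z)$, we have $|R|\leq C\|r\|\big(|p|^2\|z\|+|p|(z,\cL z)^{1/2}\big)$. In the limit, $\|z\|^2/|\Lambda|\leq\Gamma^{-2}$ and $(z,\cL z)/|\Lambda|\leq\Gamma^{-1}$. With~\eqref{eq:r}, this yields
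\[
\big|1-(\chi^{-1}+\varepsilon(p))\widehat G_\lambda(p)\big|\leq C\Big(\frac1{\Gamma\chi}-1\Big)^{1/2}\Big(\frac{|p|^2}\Gamma+\frac{|p|}{\sqrt\Gamma}\Big).
\]
For $p=k/L_\lambda$, the right-hand side tends to zero and $\chi\varepsilon(p)\to|k|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, iii)]
Let $f_\lambda(x)=L_\lambda^{-1-d/2}f(x/L_\lambda)$. By Lemma~\ref{lem:cov} and L\'evy's theorem, the probability measure with mass $G_\lambda(x)/\chi$ at $x/L_\lambda$ converges weakly to the kernel of $(1-\Delta_{\R^d})^{-1}$. Consequently
\begin{equation}\label{eq:varlimit}
\Var^\lambda\langle f_\lambda,\varphi\rangle\to\int_{\R^d}f\,(1-\Delta_{\R^d})^{-1}f.
\end{equation}
Tilting $\mu^\lambda_\Lambda$ by $e^{s\langle f_\lambda,\varphi\rangle}$ produces $\mu_\Lambda^{\lambda-sf_\lambda}$. Taylor's formula gives
\[
\log\E^\lambda_\Lambda\big[e^{\langle f_\lambda,\varphi-\E^\lambda_\Lambda\varphi\rangle}\big]=\int_0^1(1-s)\Var_\Lambda^{\lambda-sf_\lambda}\langle f_\lambda,\varphi\rangle\,\De s.
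\]
Fix $\delta\in(0,1)$. As $d\geq3$, part i) shows that $\max|f_\lambda|=o(\lambda)$. So, for small $\lambda$, the fields $\lambda-sf_\lambda$ lie between $(1-\delta)\lambda$ and $(1+\delta)\lambda$. By Lemma~\ref{lem:GHS}, their covariances lie between those of these two constant fields. We let $\Lambda\uparrow\Z^d$, using~\eqref{eq:BL} for uniform integrability, and apply Young's inequality to get
\[
\Big|\log\E^\lambda\big[e^{\langle f_\lambda,\varphi-h\rangle}\big]-\tfrac12\Var^\lambda\langle f_\lambda,\varphi\rangle\Big|
\leq\tfrac12|f_\lambda|^2\big(\chi((1-\delta)\lambda)-\chi((1+\delta)\lambda)\big).
\]
Since $\chi(\lambda)|f_\lambda|^2\to\int f^2$, part i) shows that the right-hand side tends to $\delta(1-\delta^2)^{-1}\int f^2$. Let $\delta\downarrow0$ and use~\eqref{eq:varlimit}. The same argument applies to all real multiples of $f$, so the Laplace transforms converge to the Gaussian one.
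\end{proof}

\begin{remark}
\end{document}
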